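\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introdefn}{Definition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newlist{rome}{enumerate}{1}
\setlist[rome]{label=\textup{(\roman*)},leftmargin=1cm}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
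\newcommand{\bC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Mon}{\mathrm{Mon}_{\cK}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\FAM}{\mathrm{FAM}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{$(\infty,n)$-Limits over spaces: Higher spans and finite path integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every $n$, the finite path integral proposed by Freed, Hopkins, Lurie and Teleman, and we prove that an $(\infty,n)$-category admits one if and only if it is higher semiadditive. The construction rests on a universal property: iterated spans with local systems are obtained by freely adjoining colimits indexed by spaces in every dimension, and these colimits are also limits. This universal property needs no finiteness assumption on the spaces, and it extends to $n=\infty$.
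\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Moser, Rasekh and Rovelli defined limits in an $(\infty,n)$-category in \cite{MRR1}, and proved in \cite{MRR2} that their definition agrees with the one from enriched category theory. The examples obtained there come from enriched model categories. The $(\infty,n)$-categories met in topological field theory are of a different kind, and the introduction of \cite{MRR1} lists the $(\infty,n)$-categories of spans among those whose (co)limits had been studied only for $n=1$.

Field theory is also the source of one of the oldest problems about $(\infty,n)$-limits. Building on \cite{Freed}, Freed, Hopkins, Lurie and Teleman \cite[\S\S3, 8]{FHLT} proposed to quantize a finite gauge theory in all codimensions at once by means of an $(\infty,n)$-functor, the \emph{finite path integral}. It takes colimits over spaces of fields, and it relies on these colimits being limits as well. Their construction is an outline, and does not supply the coherence data of a functor.

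In this paper we construct this functor for every $n$ and determine exactly which targets admit it. Both results come from a description of higher spans as a free completion under $(\infty,n)$-colimits.

\subsection*{The finite path integral}

Let $\cK$ be a small class of spaces that contains the point and is closed under pullbacks and under colimits indexed by its own members. The main example is the class $\cK_m$ of \emph{$m$-finite} spaces, for $0\le m<\infty$. These are the $m$-truncated spaces with finitely many components and finite homotopy groups.

Every $(\infty,n)$-category $C$ has an $(\infty,n)$-category of \emph{families} $\Fam_n(C)$, described in \cite[\S3.2]{LurieTFT} and constructed by Haugseng \cite{HauSpans}. An object is a space $X\in\cK$ with a functor $\varphi\colon X\to C$. A morphism $(X,\varphi)\to(Y,\psi)$ is a span $X\xleftarrow{s}Z\xrightarrow{t}Y$ in $\cK$ with a natural transformation $\varphi s\Rightarrow\psi t$. A $2$-morphism is a span of spans with a similar label, and so on up to dimension $n$. There is a functor $\eta\colon C\to\Fam_n(C)$ forming families indexed by a point, and a functor $\mu\colon\Fam_n\Fam_n(C)\to\Fam_n(C)$ forming the total family of a family of families.

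\begin{introdefn}[Path integral]
A path integral on $C$ is a functor $\Sum\colon\Fam_n(C)\to C$ for which there exist equivalences
\[ \Sum\circ\eta\simeq\id_C\qquad\text{and}\qquad\Sum\circ\Fam_n(\Sum)\simeq\Sum\circ\mu. \]
\end{introdefn}

The second equivalence is Fubini's theorem. We do not ask for any compatibility between the two. The condition on the target is phrased in terms of $(\infty,n)$-colimits.

\begin{introdefn}[Colimits in all dimensions]
An $(\infty,1)$-category is fully $\cK$-cocomplete if it has colimits indexed by the spaces in $\cK$, and a functor between two such is $\cK$-linear if it preserves them.

For $n\ge2$, an $(\infty,n)$-category is fully $\cK$-cocomplete if it has $(\infty,n)$-colimits indexed by the spaces in $\cK$, its homs are fully $\cK$-cocomplete, and composition with any $1$-morphism, on either side, is $\cK$-linear. A functor between two such is $\cK$-linear if it is $\cK$-linear on homs.
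\end{introdefn}

Following Hopkins and Lurie \cite{HL}, an $(\infty,1)$-category is \emph{$m$-semiadditive} if it has limits and colimits indexed by $m$-finite spaces and the norm maps from colimits to limits are equivalences. We call an $(\infty,n)$-category \emph{$m$-semiadditive} if it is fully $\cK_m$-cocomplete and the $(\infty,1)$-categories obtained by taking homs $n-1$ times are $m$-semiadditive. The following is proved as Theorems~\ref{thm:sum} and~\ref{thm:converse}.

\begin{introthm}\label{A}
Let $n\ge1$ and $\cK=\cK_m$. An $(\infty,n)$-category $C$ admits a path integral if and only if it is $m$-semiadditive. The path integral is then unique up to equivalence, and
\[ \Sum(X,\varphi)\simeq\colim\nolimits_X\varphi\simeq\lim\nolimits_X\varphi. \]
If $C$ is symmetric monoidal and its tensor product is $\cK$-linear in each variable, then $\Sum$ is symmetric monoidal.
\end{introthm}

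\subsection*{The universal property of higher spans}

For a general class $\cK$ there are no norm maps, since these are built by induction on the truncation level. We therefore treat the integration of $n$-morphisms over spaces in $\cK$ as a structure. This leads in Definition~\ref{def:towers} to \emph{$\cK$-semiadditive} $(\infty,n)$-categories. For $\cK=\cK_m$ and $n\ge1$ they are the $m$-semiadditive ones, with the $\cK$-linear functors as morphisms. Our main result is Theorem~\ref{thm:main}.

\begin{introthm}\label{B}
For every class $\cK$ as above, every $n\ge0$ and every $(\infty,n)$-category $C$, the functor $\eta$ exhibits $\Fam_n(C)$ as the free $\cK$-semiadditive $(\infty,n)$-category on $C$.
\end{introthm}

When $n=\infty$ there is no top dimension, and the extra structure disappears. What remains is a statement about colimits alone, proved as Theorem~\ref{thm:omega}.

\begin{introthm}\label{C}
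For every $(\infty,\infty)$-category $C$, the $(\infty,\infty)$-category $\Fam_\infty(C)$ is the free fully $\cK$-cocomplete $(\infty,\infty)$-category on $C$. In particular, the $(\infty,\infty)$-category of spans in $\cK$ is freely generated by one object under $\cK$-indexed colimits in all dimensions.
\end{introthm}

The proofs pass between the internal and the enriched description of $(\infty,n)$-categories. Part~I is internal. We show that $\Fam_n(C)$ classifies a class of maps of $n$-fold Segal spaces, which we call \emph{covers}, and we compute its homs and colimits by descent. Part~II is enriched. We show that $\cK$-indexed colimits are absolute as soon as morphisms can be integrated over $\cK$, and that this property is inherited by the next categorical level. Part~III combines the two by induction on $n$.

\subsection*{Gauging and finite gauge theories}

A path integral on $D$ allows one to integrate a functor $Z\colon E\to D$ along any cover $E\to B$. The functor that forgets a map from a bordism to an $m$-finite space is a cover. Hence every fully extended field theory with an $m$-finite background field and an $m$-semiadditive target can be gauged. This gives the fully extended Dijkgraaf--Witten theories \cite{DW} in every dimension, without appeal to the cobordism hypothesis; see Section~\ref{sec:gauging}.

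\subsection*{Earlier work}

For $n=1$ and $\cK=\cK_m$, Theorem~\ref{B} and the resulting path integral are due to Harpaz \cite{Harpaz}, and a parametrized version is given in \cite{CLL}. Bicategorical path integrals for finite groupoids appear in the work of Morton \cite{Morton} and of Schweigert and Woike \cite{SchWoi}. Stefanich \cite{Stefanich} characterizes a variant of higher spans, with maps in place of spans in the top dimension, by Beck--Chevalley conditions. That variant does not integrate in the top dimension. G\"odicke, Ho and Stern \cite{GHS} construct the $(\infty,\infty)$-category of spans and describe the functors into it, while Theorem~\ref{C} describes the functors out of it.

Scheimbauer and Walde have announced in lectures, as work in progress, an extension of Harpaz's theorem to higher spans of $m$-finite spaces, with finite gauge theory as an application. The statement of Theorem~\ref{B} for $\cK=\cK_m$, and its use in constructing $\Sum$, should be credited to that announcement. We do not know of a written proof. To our knowledge, the case of arbitrary $\cK$, Theorem~\ref{C}, and the necessity in Theorem~\ref{A} go beyond what was announced.

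Several ideas in the proofs come from elsewhere. Absolute colimits in enriched categories go back to Street \cite{Street}, and iterating the completion under them is the method of Gaiotto and Johnson-Freyd \cite{GJF}. The agreement of limits and colimits of categories with colimits was studied in \cite{HL,Harpaz,BenMoshe}. For $n=1$, covers between Segal spaces are the CULF maps of \cite{GKT} with fibers in $\cK$.

\subsection*{Notations and prerequisites}

We use the theory of $\infty$-categories from \cite{HTT,HA}, with the following conventions.
\begin{itemize}[leftmargin=0.6cm]
\item $\cS$ is the $\infty$-category of spaces, and $\Cat_n$ is that of small $(\infty,n)$-categories. We view the latter as complete $n$-fold Segal spaces, or as $\infty$-categories enriched in $\Cat_{n-1}$; see \cite{HauRect}.
\item $\tau_n\colon\Cat_{n+1}\to\Cat_n$ is the core, right adjoint to the inclusion. An $(\infty,\infty)$-category is an object of the limit of the $\Cat_n$ along these functors.
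\item The class $\cK$ is fixed, and is regarded as a full subcategory of $\cS$. For $X\in\cK$ and a map $Z\to X$, the space $Z$ lies in $\cK$ if and only if all fibers $Z_x$ do. Besides $\cK_m$, one may take the $\kappa$-small spaces for an uncountable regular cardinal $\kappa$.
\item A \emph{$\cK$-colimit} in an enriched $\infty$-category $C$ is a cocone $\varphi\Rightarrow c$, under a diagram $\varphi\colon X\to C$ with $X\in\cK$, that induces equivalences of hom objects $C(c,d)\simeq\lim_{x}C(\varphi x,d)$. \emph{$\cK$-limits} are dual. For $(\infty,n)$-categories these are the conical (co)limits compared in \cite{MRR2}.
\item A \emph{base} is a presentably symmetric monoidal $\infty$-category. A morphism of bases is a symmetric monoidal left adjoint. Its right adjoint is then lax symmetric monoidal.
\end{itemize}

\part*{I. The $(\infty,n)$-category of families}

\section{Families as a classifying object}

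This section introduces covers in Section~\ref{sec:covers}, and shows in Section~\ref{sec:fam} that they are classified by the $(\infty,n)$-category of families.

\subsection{Covers}\label{sec:covers}

Let $\cP_n$ be the $\infty$-topos of presheaves of spaces on $\Delta^{\times n}$. We write $F[k]$ for representables and regard spaces as constant presheaves. For $A\in\cP_n$ with $n\ge1$, let $A_k\in\cP_{n-1}$ be its value at $[k]$ in the first direction. Let $\Seg_n\subseteq\cP_n$ consist of the $n$-fold Segal spaces, which need not be complete. Thus $\Seg_0=\cS$, and $A\in\Seg_n$ if $A$ is a Segal object in $\Seg_{n-1}$ with $A_0$ constant. A morphism of $\Delta$ is \emph{active} if it preserves the least and the greatest element.

\begin{defn}
A map $p\colon E\to B$ in $\cP_n$ is a \textbf{cover} if its fibers at every level lie in $\cK$ and, in each of the $n$ simplicial directions:
\begin{enumerate}[label=(\alph*),leftmargin=1cm]
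\item the naturality square of $p$ at every active morphism is cartesian;
\item the squares formed by $p$ and the Segal maps of $E$ and $B$ are cartesian.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:covers}
Covers have the following properties.
\begin{rome}
\item They are stable under composition and pullback, and hence under finite products. A map is a cover if its pullbacks to all representables are.
\item A map of spaces with fibers in $\cK$ is a cover. For $X\in\cK$, a map $E\to B\times X$ is a cover if and only if $E\to B$ is.
\item Let $E\to B$ be a cover. Then each $E_k\to B_k$ is a cover. If $B$ is constant in some direction, or is an $n$-fold Segal space, then so is $E$.
\end{rome}
\end{lemma}

\begin{proof}
Conditions (a) and (b) say that $p$ is right orthogonal to certain maps with representable target. They are therefore stable under composition and pullback, they can be tested over representables, and they hold for $p$ if they hold for $q$ and $qp$. With the closure properties of $\cK$, this gives (i) and (ii). For (iii), the Segal condition passes from $B$ to $E$ by (b). The constancy conditions pass by (a), because every morphism $[k]\to[0]$ is active.
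\end{proof}

\subsection{The classifying object}\label{sec:fam}

By a \emph{correspondence} from $B$ to $C$ we mean a diagram $B\leftarrow E\to C$ in $\cP_n$ whose left leg is a cover.

\begin{constr}\label{constr:FAM}
For $C\in\cP_n$, let $\FAM_n(C)\in\cP_n$ be the presheaf whose value at $k\in\Delta^{\times n}$ is the space of correspondences from $F[k]$ to $C$. By descent \cite[\S6.1.3]{HTT} and Lemma~\ref{lem:covers}(i), the space of correspondences from $B$ to $C$ takes colimits in $B$ to limits. It is therefore $\Map(B,\FAM_n(C))$, for every $B\in\cP_n$.
\end{constr}

We unwind this in the first direction. Let $I_k$ be the poset of intervals $[i,j]\subseteq[k]$, ordered by reverse inclusion.

\begin{lemma}\label{lem:unwind}
Let $B\in\cP_{n-1}$ and $k\ge0$. A map $B\to\FAM_n(C)_k$ amounts to an $I_k$-diagram of covers $E_{ij}\to B$ with
\[ E_{ij}\simeq E_{i,i+1}\times_{E_{i+1,i+1}}\dots\times_{E_{j-1,j-1}}E_{j-1,j}\qquad(i<j), \]
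together with a natural transformation $E_{ij}\to C_{j-i}$. A simplicial operator $\alpha$ sends this to the diagram $E_{\alpha i,\alpha j}$, with the composites $E_{\alpha i,\alpha j}\to C_{\alpha j-\alpha i}\to C_{j-i}$.
\end{lemma}

\begin{proof}
We describe the correspondences from $F[k]\times B$ to $C$, where $F[k]$ varies in the first direction and $B$ in the others. A presheaf over $F[k]\times B$ is a functor $E\colon(\Delta_{/[k]})^{\op}\to(\cP_{n-1})_{/B}$. It is a cover exactly when $E$ takes values in covers, inverts active morphisms, and satisfies the Segal condition.

The interval inclusions form a reflective subcategory of $\Delta_{/[k]}$. The reflection sends $\alpha\colon[l]\to[k]$ to $[\alpha0,\alpha l]$. It inverts active morphisms, and its unit is active. So $E$ inverts active morphisms if and only if it is left Kan extended from $I_k$, and the Segal condition then becomes the displayed one. A map to $C$ is a transformation from $E$ to $([l]\to[k])\mapsto C_l$, and by the Kan extension property this is the same as a transformation of the restrictions to $I_k$.
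\end{proof}

Applying the lemma in all $n$ directions identifies $\FAM_n(C)$ with Haugseng's $n$-uple object of spans of spaces with local systems in $C$, restricted to the diagrams with values in $\cK$. We use three facts from \cite[\S\S4--9]{HauSpans}, which survive this restriction because $\cK$ is closed under pullbacks.
\begin{itemize}[leftmargin=0.6cm]
\item If $C\in\Seg_n$, then $\FAM_n(C)$ satisfies the Segal condition in each direction.
\item The inclusion of $\Seg_n$ into the presheaves with this property has a right adjoint.
\item If $C$ is complete, then so is the image of $\FAM_n(C)$ under this right adjoint.
\end{itemize}

\begin{defn}
For $C\in\Seg_n$, let $\Fam_n(C)\in\Seg_n$ be this image. Its objects are the maps $\varphi\colon X\to C$ with $X\in\cK$, written $(X,\varphi)$ or simply $X$.
\end{defn}

Let $\Corr_n$ be the $\infty$-category of $n$-fold Segal spaces and correspondences, composed by pullback; see \cite{Barwick,HHLNspans}. The cartesian product makes $\Corr_n$ and the inclusion $\Seg_n\to\Corr_n$ symmetric monoidal.

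\begin{prop}\label{prop:adjoint}
The inclusion $\Seg_n\to\Corr_n$ has the right adjoint $\Fam_n$. Moreover, $\tau_n\Fam_{n+1}(C)\simeq\Fam_n(\tau_nC)$, naturally in $C\in\Cat_{n+1}$.
\end{prop}

\begin{proof}
For $B\in\Seg_n$ we have $\Map(B,\Fam_n(C))\simeq\Map(B,\FAM_n(C))$. By Construction~\ref{constr:FAM} and Lemma~\ref{lem:covers}(iii), this is $\Map_{\Corr_n}(B,C)$. If we regard $B$ as an object of $\Seg_{n+1}$ that is constant in the last direction, then every cover of it is constant in that direction. So correspondences from $B$ to $C$ are correspondences from $B$ to $\tau_nC$, which is the second claim.
\end{proof}

\begin{notation}
The adjunction makes $\Fam_n$ a lax symmetric monoidal monad on $\Seg_n$, which restricts to $\Cat_n$. Its unit $\eta$ classifies the identity correspondence. Its multiplication $\mu$ is the image under $\Fam_n$ of the universal correspondence from $\Fam_n(C)$ to $C$. Since $\Corr_n\to\Corr_{n+1}$ is symmetric monoidal, the equivalence $\Fam_n\simeq\tau_n\Fam_{n+1}$ on $(\infty,n)$-categories is compatible with correspondences, with $\eta$, and with the lax monoidal structures.
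\end{notation}

\section{Homs and colimits of families}

We now use the classifying property to compute the homs of $\Fam_n(C)$ in Section~\ref{sec:homs}, and its $\cK$-colimits in Section~\ref{sec:colims}. Throughout, $n\ge1$ and $C$ is an $(\infty,n)$-category.

\subsection{Homs}\label{sec:homs}

For objects $X$ and $Y$ of $\Fam_n(C)$, put
\[ C(X,Y)=X\times_{C_0}C_1\times_{C_0}Y. \]
This is an $(\infty,n-1)$-category. It is a hom of $C$ when $X$ and $Y$ are points.

\begin{prop}\label{prop:homs}
There are equivalences $\Fam_n(C)(X,Y)\simeq\Fam_{n-1}(C(X,Y))$ with the following properties.
\begin{rome}
\item For a correspondence $s=(C\leftarrow C'\to C'')$, the functor $\Fam_n(s)$ sends $X$ to $X'=X\times_{C_0}C'_0$. On homs it is the image under $\Fam_{n-1}$ of the correspondence
\[ C(X,Y)\leftarrow C'(X',Y')\to C''(X',Y'). \]
\item Composition with a fixed $1$-morphism, on either side, is the image under $\Fam_{n-1}$ of a correspondence.
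\item For $x,y\in C$, the functor $\eta$ acts as $\eta$ on $C(x,y)$, and $\mu$ acts as $\mu$ on the hom from $\eta\eta x$ to $\eta\eta y$.
\end{rome}
\end{prop}

\begin{proof}
Let $B\in\Seg_{n-1}$, and let $\Sigma B$ be obtained from $F[1]\times B$ by collapsing each end to a point. This is an $n$-fold Segal space. A map $B\to\Fam_n(C)(X,Y)$ is therefore a map $\Sigma B\to\FAM_n(C)$ with endpoints $X$ and $Y$. By Lemma~\ref{lem:unwind}, it is a span
\[ B\times X\leftarrow E\to B\times Y \]
of covers of $B$, with a compatible map $E\to C_1$. This is a correspondence from $B$ to $C(X,Y)$, and the Yoneda lemma gives the equivalence.

The functor $\Fam_n(s)$ replaces $E$ by $E\times_{C_1}C'_1$. Since $C(X,Y)\times_{C_1}C'_1\simeq C'(X',Y')$ and $C'_1\to C_1$ is a cover, we obtain (i).

Fix a $1$-morphism $Y\to W$, given by a map $Z\to C(Y,W)$ with $Z\in\cK$. By the case $k=2$ of Lemma~\ref{lem:unwind}, composing with it replaces $E$ by $E\times_YZ$, labeled by composition in $C$. This is the effect of
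\[ C(X,Y)\leftarrow C(X,Y)\times_YZ\to C(X,W), \]
whose left leg is a pullback of the cover $Z\to Y$. The other side is symmetric, which proves (ii).

Finally, if a functor $A\to\Fam_n(C)$ classifies $A\leftarrow A'\to C$, then by construction its action on a hom $A(a,b)$ classifies the cover $A(a,b)\times_{A_1}A'_1$. For $\eta$ this is the identity cover. For the identity of $\Fam_n(C)$, it shows that the universal correspondence restricts to the universal correspondence on homs. With (i), this proves (iii).
\end{proof}

\subsection{Colimits}\label{sec:colims}

A diagram $X\to\Fam_n(C)$ with $X\in\cK$ is a correspondence $X\xleftarrow{\pi}Z\to C$ with $Z\in\cK$. Its value at $x$ is the fiber $Z_x$. The span of covers of $X$
\[ Z\xleftarrow{\ \id\ }Z\xrightarrow{(\pi,\id)}X\times Z, \]
labeled by identities of $C$, defines a cocone with vertex $Z$. We call it the \emph{total cocone}. Its leg at $x$ is the span $Z_x\leftarrow Z_x\to Z$. The reversed span defines the \emph{total cone}.

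\begin{prop}\label{prop:colimits}
The total cocone is a colimit in $\Fam_n(C)$, and the total cone is a limit. Both are preserved by $\Fam_n(s)$ for every correspondence $s$. In particular, an object $(X,\varphi)$ is both the colimit and the limit of $\eta\varphi$.
\end{prop}

\begin{proof}
Let $Y\in\Fam_n(C)$ and $B\in\Seg_{n-1}$. A map $B\to\Fam_n(C)(Z,Y)$ is a diagram $B\leftarrow E\to C(Z,Y)$ in which $E\to B$ is a cover. A map $B\to\lim_x\Fam_n(C)(Z_x,Y)$ is a map $B\times X\to\FAM_n(C)_1$ whose source is the given diagram and whose target is $Y$. By Lemma~\ref{lem:unwind}, this is a diagram $B\leftarrow E\to C(Z,Y)$ in which the map $E\to B\times X$ induced by $\pi$ is a cover.

Composition with the total cocone sends $E$ to
\[ (B\times Z)\times_{B\times X\times Z}(E\times X)\simeq E, \]
with the same label. So it is the identity on the diagrams $B\leftarrow E\to C(Z,Y)$. The two conditions on $E$ agree by Lemma~\ref{lem:covers}(ii), and hence the total cocone is a colimit.

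Let $s=(C\leftarrow C'\to C'')$. The degeneracy is active, so $Z\times_{C_1}C'_1\simeq Z\times_{C_0}C'_0$. Hence $\Fam_n(s)$ sends the total cocone of $Z\to X$ to that of $Z'\to X$. The statements about limits follow by reversing the first simplicial direction.
\end{proof}

For a space $S$, let $\cK_{/S}\subseteq\cS_{/S}$ be the full subcategory on the maps $Z\to S$ with $Z\in\cK$. Its core is $\Fam_0(S)$.

\begin{lemma}\label{lem:forward}
Let $C$ be an $(\infty,1)$-category with core $S$. There is a functor $\cK_{/S}\to\Fam_1(C)$ that is the identity on cores, sends $Z\to Z'$ to the span $Z\leftarrow Z\to Z'$ labeled by identities, and preserves $\cK$-colimits.
\end{lemma}

\begin{proof}
Put $B=\cK_{/S}$, and let $E\to B$ be the left fibration classified by the forgetful functor $B\to\cS$. The initial vertex gives equivalences $E_k\simeq E_0\times_{B_0}B_k$, and active morphisms preserve the initial vertex. So $E\to B$ is a cover. The structure maps to $S$ give a functor $E\to S\to C$, and the resulting correspondence is classified by the required functor. It sends the colimit cocone $(Z_x\to Z)_{x\in X}$ to the total cocone.
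\end{proof}

\part*{II. Colimits that are limits}

\section{Integration over spaces}

In Section~\ref{sec:monoids} we introduce $\cK$-monoids, which are spaces whose points can be integrated over members of $\cK$. In Section~\ref{sec:ambi} we prove that limits and colimits over $\cK$ agree in every module over them.

\subsection{$\cK$-monoids}\label{sec:monoids}

The $\infty$-category $\Span(\cK)=\Fam_1(*)$ is the usual $\infty$-category of spans in $\cK$. It receives the \emph{forward} inclusion $i\colon\cK\to\Span(\cK)$ and a functor from $\cK^{\op}$, whose image consists of the \emph{backward} spans $X\leftarrow Z\xrightarrow{\simeq}Y$.

By Section~\ref{sec:colims}, it has $\cK$-colimits, and every colimit cocone comes from $\cK$. The colimit of a family of spans is the span of total spaces, so a $\cK$-colimit of backward spans is backward. The product of spaces defines a tensor product on $\Span(\cK)$, which preserves $\cK$-colimits in each variable.

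\begin{defn}
A \textbf{$\cK$-monoid} is a presheaf $A$ on $\Span(\cK)$ that sends $\cK$-colimits to limits. Its underlying space is $A(*)$. For $Z\in\cK$, the backward span $*\leftarrow Z\to Z$ induces the \textbf{integral} $\int_Z\colon A(*)^Z\simeq A(Z)\to A(*)$.
\end{defn}

By \cite[Proposition~4.8.1.10]{HA}, the $\cK$-monoids form a base $\Mon$, and a morphism of bases $\Mon\to\cV$ is the same as a symmetric monoidal functor $\Span(\cK)\to\cV$ preserving $\cK$-colimits. The underlying space functor $\Mon\to\cS$ is conservative.

Let $\Cat^{\cK}_1$ be the $\infty$-category of small $\infty$-categories with $\cK$-colimits and $\cK$-linear functors. It is a base, and as an $\infty$-operad it is the suboperad of $\Cat_1$ on the functors that are $\cK$-linear in each variable. The free functor $\Cat_1\to\Cat_1^{\cK}$ is a morphism of bases; see \cite[\S4.8.1 and Lemma~4.8.4.2]{HA}. It sends a space $S$ to the closure of $S$ under $\cK$-colimits in presheaves \cite[\S5.3.6]{HTT}, which is $\cK_{/S}$.

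\begin{constr}\label{constr:core}
The unit of the symmetric monoidal $(\infty,2)$-category of spans in $\cK$ \cite{GR,Macpherson} corepresents a lax symmetric monoidal functor $\Span(\cK)\to\Cat_1$. It sends $X$ to $\cK_{/X}$, and a span to pullback followed by postcomposition. Its structure maps are external products, so it lands in the suboperad $\Cat_1^{\cK}$. Since $\cK_{/X}$ is free on $X$, the resulting functor $\Span(\cK)\to\Cat_1^{\cK}$ is symmetric monoidal and preserves $\cK$-colimits. It extends to a morphism of bases $\Mon\to\Cat_1^{\cK}$, with right adjoint
\[ c_0\colon\Cat_1^{\cK}\to\Mon,\qquad c_0(\cA)(X)=\Map_{\Cat_1^{\cK}}(\cK_{/X},\cA)\simeq\Map(X,\cA). \]
Thus $c_0(\cA)$ is the core of $\cA$, with colimits as integrals.
\end{constr}

\begin{lemma}\label{lem:freemonoid}
For every space $S$, the $\cK$-monoid $c_0(\cK_{/S})$ is free on $S$.
\end{lemma}

\begin{proof}
Write $A=c_0(\cK_{/S})$, and let $h_S$ be the presheaf $\Map(-,S)$ on $\cK$. For any $\cK$-monoid $A'$, the presheaf $i^*A'\simeq\Map(-,A'(*))$ is right Kan extended from the point. Hence
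\[ \Map(i_!h_S,A')\simeq\Map(h_S,i^*A')\simeq\Map(S,A'(*)). \]
It remains to see that the map $i_!h_S\to A$ induced by $S\to A(*)$ is an equivalence.

The value of $i_!h_S$ at $X$ is the colimit of $\Map(Z,S)$ over the opposite of the comma category $X\downarrow i$, whose objects are the spans $X\leftarrow W\to Z$. The backward spans form a coreflective subcategory of $X\downarrow i$, equivalent to the core of $\cK_{/X}$. So this value is the space of diagrams $X\leftarrow W\to S$ with $W\in\cK$. The map to $A(X)\simeq\Map(X,\cK_{/S})$ sends such a diagram to the family $x\mapsto(W_x\to S)$, and it is an equivalence by descent.
\end{proof}

\subsection{Ambidexterity}\label{sec:ambi}

We call a base a \emph{$\cK$-base} if it receives a morphism from $\Mon$. By Construction~\ref{constr:core}, $\Cat_1^{\cK}$ is an example. The next proof uses no induction on the truncation level, which is why $\cK$ may be arbitrary.

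\begin{prop}\label{prop:ambi}
Let $\cV$ be a $\cK$-base, $\cM$ a presentable $\cV$-module, and $X\in\cK$. The functor $\lim_X\colon\cM^X\to\cM$ is equivalent to $\colim_X$, and it preserves colimits and tensors with objects of $\cV$.
\end{prop}

\begin{proof}
Write $p^*\colon\cV\to\cV^X$ for the diagonal and $p_!$ for the colimit functor. It suffices to construct an adjunction $p^*\dashv p_!$ of presentable $\cV$-modules, since we may then apply $-\otimes_{\cV}\cM$.

Let $j\colon\Span(\cK)\to\cV$ be the given functor, so that $j(Z)\simeq Z\otimes\one$. For $x,y\in X$, the space $P_{x,y}$ of paths from $x$ to $y$ lies in $\cK$. The module $\cV$ is free on $\one$. The module $\cV^X$ is free on the $X$-indexed family of objects $e_x=j(P_{x,-})$, and we have $p_!e_x\simeq\one$ and $\colim_xe_x\simeq p^*\one$. A $\cV$-linear transformation is determined by its restriction to these generators. We may therefore define
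\[ u\colon\id\to p_!p^*\qquad\text{and}\qquad v\colon p^*p_!\to\id \]
by applying $j$ to the backward span from $*$ to $X$, and to the $X\times X$-indexed family of backward spans from $*$ to $P_{x,y}$, respectively.

It is enough to show that the two triangle composites are equivalences, and this can be checked on generators. The composite $p^*\to p^*p_!p^*\to p^*$, evaluated on $\one$ and at $y\in X$, is
\[ \one\longrightarrow\colim_{x\in X}\one\longrightarrow\colim_{x\in X}j(P_{x,y})\simeq\one. \]
The composite $p_!\to p_!p^*p_!\to p_!$, evaluated on $e_x$, is given by the same formula with the colimits taken over $y$. The identifications used here come from equivalences of spaces. Since $j$ preserves $\cK$-colimits, and $\cK$-colimits of backward spans are backward, both composites are images of backward spans from $*$ to $*$. Every such span is an equivalence.
\end{proof}

\section{Semiadditive \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}

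We show in Section~\ref{sec:completion} that the categories with $\cK$-colimits enriched in a $\cK$-base form a $\cK$-base again. We iterate this in Section~\ref{sec:towers}, and specialize to $m$-finite spaces in Section~\ref{sec:mfinite}.

\subsection{Enriched categories with $\cK$-colimits}\label{sec:completion}

We need the following facts about a base $\cV$. The first is from \cite{GH,HauTensor}, and the second from \cite{Hinich,HinichColim,Heine}. An object of a presentable $\cV$-module is \emph{atomic} if the $\cV$-valued hom functor out of it preserves colimits and tensors.
\begin{enumerate}[label=(E\arabic*),leftmargin=1.2cm]
\item The $\infty$-category $\Cat(\cV)$ of small $\cV$-categories is a base. Every object of $\cA\otimes\cB$ is a pair $(a,b)$, and the homs are tensor products. A morphism of bases $l\colon\cV\to\cV'$ with right adjoint $r$ induces a morphism of bases $l_*\colon\Cat(\cV)\to\Cat(\cV')$ with right adjoint $r_*$. These apply $l$ and $r$ to the homs, and $r_*$ does not change the underlying $\infty$-category.
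\item Every $\cA\in\Cat(\cV)$ has a fully faithful Yoneda embedding $y\colon\cA\to P(\cA)$ into the free presentable $\cV$-module on $\cA$. The representables are atomic and generate $P(\cA)$ under colimits and tensors. Conversely, if a small full subcategory $\cA$ of a presentable $\cV$-module $\cM$ consists of atomic objects and generates, then $P(\cA)\simeq\cM$.
\end{enumerate}
For the rest of this subsection, $\cV$ is a $\cK$-base.

\begin{prop}\label{prop:absolute}
Let $\cA$ be a $\cV$-category and $\varphi\colon X\to\cA$ a diagram with $X\in\cK$.
\begin{rome}
\item A cocone under $\varphi$ is a colimit if and only if its image in $P(\cA)$ is.
\item Every $\cV$-functor preserves $\cK$-colimits and $\cK$-limits.
\item The diagram $\varphi$ has a colimit if and only if it has a limit, and the two are then equivalent.
\end{rome}
\end{prop}

\begin{proof}
Let $Q=\colim y\varphi$. The hom functor out of $Q$ is the limit over $X$ of the hom functors out of the $y\varphi(x)$, so $Q$ is atomic by Proposition~\ref{prop:ambi}. A cocone with vertex $c$ induces a map $Q\to y(c)$, and it is a colimit exactly when this map induces equivalences on homs into representables. Both objects are atomic and the representables generate, so this holds exactly when $Q\to y(c)$ is an equivalence. This proves (i).

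A $\cV$-functor extends to a colimit-preserving functor on presheaves. So (i) gives (ii) for colimits, and passing to opposites gives it for limits. Finally, $\varphi$ has a limit exactly when $\lim y\varphi$ is representable, and $\lim y\varphi\simeq Q$ by Proposition~\ref{prop:ambi}.
\end{proof}

\begin{notation}
Let $\Cat^\oplus(\cV)\subseteq\Cat(\cV)$ be the full subcategory of $\cV$-categories with $\cK$-colimits. We call a $\cV$-functor $\cA\to\cB$ \emph{$\cK$-dense} if it is fully faithful and $\cB$ is the closure of its image under the $\cK$-colimits that exist in $\cB$.
\end{notation}

\begin{prop}\label{prop:completion}
The inclusion $\Cat^\oplus(\cV)\subseteq\Cat(\cV)$ has a left adjoint $L$, and $\Cat^\oplus(\cV)$ is a base in such a way that $L$ is a morphism of bases. A $\cK$-dense functor $\cA\to\cB$ with $\cB\in\Cat^\oplus(\cV)$ exhibits $\cB$ as $L\cA$.
\end{prop}

\begin{proof}
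Let $\cA\to\cB$ be any $\cK$-dense functor, and let $\cD\in\Cat^\oplus(\cV)$. By Proposition~\ref{prop:absolute}(i), the image of $\cA$ generates $P(\cB)$. So $P(\cA)\simeq P(\cB)$ by (E2), and restriction identifies $\cV$-functors $\cB\to P(\cD)$ with $\cV$-functors $\cA\to P(\cD)$. These functors preserve $\cK$-colimits, and $\cD$ is closed under $\cK$-colimits in $P(\cD)$. Hence a functor lands in $\cD$ exactly when its restriction does, and
\[ \Map(\cB,\cD)\simeq\Map(\cA,\cD). \]
Every $\cA$ is $\cK$-dense in its closure under $\cK$-colimits in $P(\cA)$, which is small. This gives $L$ and the last assertion.

For $X\in\cK$, let $X_{\cV}$ be the free $\cV$-category on the space $X$. If $\cD$ is local for all the maps $X_{\cV}\to LX_{\cV}$, then it has $\cK$-colimits by Proposition~\ref{prop:absolute}(ii). So $L$ is the localization at a small set of maps, and $\Cat^\oplus(\cV)$ is presentable.

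If $\cA\to\cB$ is $\cK$-dense, then so is $\cA\otimes\cD\to\cB\otimes\cD$ for any $\cD$, because each functor $(-,d)\colon\cB\to\cB\otimes\cD$ preserves $\cK$-colimits. Applied to the maps $\cA\to L\cA$, this shows that the maps inverted by $L$ are stable under tensor products. We conclude by \cite[Proposition~2.2.1.9]{HA}.
\end{proof}

The next result allows us to iterate.

\begin{prop}\label{prop:iterate}
The underlying $\infty$-category functor lifts to a functor $\Cat^\oplus(\cV)\to\Cat_1^{\cK}$ that is right adjoint to a morphism of bases. In particular, $\Cat^\oplus(\cV)$ is a $\cK$-base.
\end{prop}

\begin{proof}
The underlying $\infty$-category functor is right adjoint to the morphism of bases
\[ l\colon\Cat_1=\Cat(\cS)\to\Cat(\cV)\to\Cat^\oplus(\cV). \]
A morphism $\cA_1\otimes\dots\otimes\cA_k\to\cB$ is a $\cV$-functor in each variable, so it preserves $\cK$-colimits in each variable. Hence this right adjoint factors, as a map of $\infty$-operads, through $\Cat_1^{\cK}$. The factorization is accessible and preserves limits, because $\Cat_1^{\cK}\to\Cat_1$ is a conservative right adjoint. So it has a left adjoint $l'$, which is oplax symmetric monoidal \cite{HHLNmates}.

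The composite of $l'$ with the free functor $\Cat_1\to\Cat_1^{\cK}$ is $l$. Thus $l'$ preserves the unit, and $l'(\cA\otimes\cB)\to l'\cA\otimes l'\cB$ is an equivalence when $\cA$ and $\cB$ are free. Both sides preserve colimits in each variable, and the free objects generate $\Cat_1^{\cK}$ under colimits. So $l'$ is symmetric monoidal.
\end{proof}

\subsection{Two towers}\label{sec:towers}

We apply the construction repeatedly to our two $\cK$-bases.

\begin{defn}\label{def:towers}
Starting from $\Cat_0^\oplus=\Mon$ and from $\Cat_1^{\cK}$, define $\cK$-bases
\[ \Cat^\oplus_{n+1}=\Cat^\oplus(\Cat^\oplus_n)\qquad\text{and}\qquad\Cat^{\cK}_{n+1}=\Cat^\oplus(\Cat^{\cK}_n). \]
An object of $\Cat_n^\oplus$ is a \textbf{$\cK$-semiadditive $(\infty,n)$-category}.
\end{defn}

\begin{constr}\label{constr:functors}
The morphism of bases $F_0\colon\cS\to\Mon$ induces morphisms of bases
\[ F_n=L\circ(F_{n-1})_*\colon\Cat_n\to\Cat_n^\oplus. \]
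Their right adjoints $U_n$ take underlying $(\infty,n)$-categories. In the same way we get conservative right adjoints $\Cat_n^{\cK}\to\Cat_n$.

Let $r$ be the right adjoint of a morphism $l$ between $\cK$-bases. Since $r$ preserves limits, a $\cK$-colimit in $\cA$ remains one in $r_*\cA$. So $r_*$ restricts to the categories with $\cK$-colimits, where it is right adjoint to the morphism of bases $L\circ l_*$. Starting from $c_0$, and from the functor $\Cat_1^\oplus\to\Cat_1^{\cK}$ of Proposition~\ref{prop:iterate}, we obtain lax symmetric monoidal functors
\[ \Cat_{n+1}^{\cK}\xrightarrow{\ c_n\ }\Cat_n^\oplus\xrightarrow{\ u_n\ }\Cat_n^{\cK}, \]
the second for $n\ge1$. By induction, $c_n$ lifts the core $\tau_n$, and $u_n$ lifts the identity of $\Cat_n$.
\end{constr}

The second tower involves no additional structure. To see this, we use a general lemma.

\begin{lemma}\label{lem:suboperad}
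Let $r\colon\cV'\to\cV$ be right adjoint to a morphism of bases, and suppose that it is the inclusion of a suboperad. Then so is $r_*\colon\Cat(\cV')\to\Cat(\cV)$. Its objects are the $\cV$-categories whose homs and binary compositions lie in $\cV'$. Its multimorphisms are those whose actions on homs lie in $\cV'$.
\end{lemma}

\begin{proof}
A $\cV$-category with space of objects $X$ is an algebra in $\cV$ over the operad $\Delta_X^{\op}$ of \cite{GH}, whose operations are composites of units and binary compositions. A morphism $\cA_1\otimes\dots\otimes\cA_k\to\cB$ consists of a map of spaces of objects $X_1\times\dots\times X_k\to Y$ and a $k$-ary morphism between the algebras pulled back to $X_1\times\dots\times X_k$. Here algebras are tensored pointwise \cite[\S3.2.4]{HA}. Such data factor through a suboperad in at most one way, and do so exactly when their objects and generating operations lie in it. Units and completeness impose no condition, since $\Map(\one,rv)\simeq\Map(\one,v)$.
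\end{proof}

\begin{prop}\label{prop:property}
For $n\ge1$, the $\infty$-operad $\Cat_n^{\cK}$ is the suboperad of $\Cat_n$ on the fully $\cK$-cocomplete $(\infty,n)$-categories and the functors that are $\cK$-linear in each variable.
\end{prop}

\begin{proof}
This holds for $n=1$. Assume it for $n$. The inclusion $\Cat_n^{\cK}\to\Cat_n$ preserves and reflects limits, so the two enrichments give the same notion of $\cK$-colimit. By Lemma~\ref{lem:suboperad}, $\Cat_{n+1}^{\cK}$ is then a suboperad with the stated objects and unary morphisms.

A functor $G\colon A\times B\to D$ is a binary morphism exactly when each $A(a,a')\times B(b,b')\to D(G(a,b),G(a',b'))$ is $\cK$-linear in each variable. For fixed $\beta\colon b\to b'$, this functor is the action of $G(-,b)$ on homs, followed by composition with $G(a',\beta)$. So it is $\cK$-linear for all $\beta$ if and only if every $G(-,b)$ is $\cK$-linear. The other variable, and higher arities, are treated in the same way.
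\end{proof}

\begin{cor}
In a fully $\cK$-cocomplete $(\infty,n)$-category with $n\ge2$, and in a $\cK$-semiadditive $(\infty,n)$-category with $n\ge1$, every diagram indexed by a space in $\cK$ has a limit, which is equivalent to its colimit.
\end{cor}

\begin{proof}
Such a category is enriched in a $\cK$-base, so Proposition~\ref{prop:absolute}(iii) applies.
\end{proof}

\subsection{The case of $m$-finite spaces}\label{sec:mfinite}

Let $\cK=\cK_m$. Then $\Mon$ is Harpaz's $\infty$-category of $m$-commutative monoids, and we use two results from \cite[\S5.2]{Harpaz}.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.2cm]
\item The forgetful functor from presentable $\Mon$-modules to $\PrL$ is fully faithful. Its image consists of the $m$-semiadditive presentable $\infty$-categories.
\item For an $m$-semiadditive $\infty$-category $\cA$, taking underlying spaces identifies $\cK$-limit-preserving functors $\cA^{\op}\to\Mon$ with $\cK$-limit-preserving functors $\cA^{\op}\to\cS$.
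\end{enumerate}

\begin{prop}\label{prop:mfinite}
For $\cK=\cK_m$ and $n\ge1$, the functor $u_n$ identifies $\Cat_n^\oplus$ with the full suboperad of $\Cat_n^{\cK}$ on the $m$-semiadditive $(\infty,n)$-categories.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:suboperad} and induction, we may assume $n=1$. Since the left adjoint of $u_1$ is symmetric monoidal, we need only consider unary morphisms. Any $\cB\in\Cat_1^\oplus$ is closed under $\cK$-limits and $\cK$-colimits in $P(\cB)$, so it is $m$-semiadditive by (H1). The functor $u_1$ is conservative. It therefore suffices to show that the unit of the adjunction is an equivalence at each $m$-semiadditive $\cA$.

Let $\cM$ be the $\infty$-category of $\cK$-limit-preserving functors $\cA^{\op}\to\cS$. By (H2) it is a full subcategory of $\Fun(\cA^{\op},\Mon)$. It is closed there under limits and, by Proposition~\ref{prop:ambi}, under colimits and tensors. The left adjoint of the evaluation $\cM\to\Mon$ at $a$ is a map of modules by (H1), and it sends $\one$ to the representable at $a$. So this evaluation is the enriched hom out of the representable. It preserves colimits, and hence tensors, because $\one$ generates $\Mon$ under colimits.

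The representables thus span an object $\cA^\natural\in\Cat_1^\oplus$ with $u_1\cA^\natural\simeq\cA$, and $P(\cA^\natural)\simeq\cM$ by (E2). For $\cB\in\Cat_1^\oplus$, enriched functors $\cA^\natural\to P(\cB)$ are then the same as colimit-preserving functors $\cM\to P(\cB)$, by (H1). These are the same as $\cK$-linear functors $\cA\to P(\cB)$, by \cite[Proposition~5.3.6.2]{HTT}. Restricting to those with values in $\cB$ gives $\Map(\cA^\natural,\cB)\simeq\Map(\cA,u_1\cB)$, as required.
\end{proof}

\part*{III. Higher spans and path integrals}

\section{The universal property of families}

We now combine the first two parts. Theorem~\ref{B} is proved in Section~\ref{sec:finite}, and Theorem~\ref{C} is deduced from it in Section~\ref{sec:omega}.

\subsection{Finite dimensions}\label{sec:finite}

We first check that families lie in the second tower. By Proposition~\ref{prop:property}, this requires no coherence data.

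\begin{prop}\label{prop:famlinear}
Let $n\ge1$. For every $(\infty,n)$-category $C$, the $(\infty,n)$-category $\Fam_n(C)$ is fully $\cK$-cocomplete. For every correspondence $s$ between $(\infty,n)$-categories, $\Fam_n(s)$ is $\cK$-linear. Moreover, $\Fam_n$ lifts to a lax symmetric monoidal functor $\Cat_n\to\Cat_n^{\cK}$.
\end{prop}

\begin{proof}
We prove the first two claims together by induction. For $n=1$ they are Proposition~\ref{prop:colimits}. For $n\ge2$, that proposition gives the $\cK$-colimits. By Proposition~\ref{prop:homs}, the homs are values of $\Fam_{n-1}$. Both composition with a $1$-morphism and the action of $\Fam_n(s)$ on homs are images of correspondences under $\Fam_{n-1}$, so the induction hypothesis applies.

Consider the structure map $\Fam_n(C)\times\Fam_n(C')\to\Fam_n(C\times C')$. If we fix an object $X\to C'$, it becomes the image under $\Fam_n$ of $C\leftarrow C\times X\to C\times C'$. So it is $\cK$-linear in each variable, and the last claim follows from Proposition~\ref{prop:property}.
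\end{proof}

For an $(\infty,n+1)$-category $C$, we can now form $c_n\Fam_{n+1}(C)\in\Cat_n^\oplus$. By Proposition~\ref{prop:adjoint}, its underlying $(\infty,n)$-category is $\Fam_n(\tau_nC)$. Theorem~\ref{B} is the case of the following statement in which $C$ is already an $(\infty,n)$-category.

\begin{thm}\label{thm:main}
Let $n\ge0$, and let $C$ be an $(\infty,n+1)$-category. The functor $\eta\colon\tau_nC\to\Fam_n(\tau_nC)$ induces an equivalence
\[ F_n(\tau_nC)\xrightarrow{\ \simeq\ }c_n\Fam_{n+1}(C) \]
of $\cK$-semiadditive $(\infty,n)$-categories.
\end{thm}

\begin{proof}
Let $n=0$ and $S=\tau_0C$. The functor $\cK_{/S}\to\Fam_1(C)$ of Lemma~\ref{lem:forward} is $\cK$-linear and is the identity on cores. So it induces an equivalence $c_0(\cK_{/S})\simeq c_0\Fam_1(C)$ under $S$, and we conclude by Lemma~\ref{lem:freemonoid}.

Now let $n\ge1$, and put $D=c_n\Fam_{n+1}(C)$. This is a category with $\cK$-colimits enriched in $\Cat_{n-1}^\oplus$. It has the same objects as $\Fam_{n+1}(C)$, and by Proposition~\ref{prop:homs} its homs are
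\[ D(X,Y)\simeq c_{n-1}\Fam_n(C(X,Y)). \]
The functor $\eta$ is adjoint to an enriched functor $G\colon(F_{n-1})_*(\tau_nC)\to D$. By Proposition~\ref{prop:homs}(iii), the action of $G$ on the hom between $x,y\in C$ is the map
\[ F_{n-1}(\tau_{n-1}C(x,y))\to c_{n-1}\Fam_n(C(x,y)) \]
induced by $\eta$. This is an equivalence by the induction hypothesis, so $G$ is fully faithful.

By Proposition~\ref{prop:colimits}, every object $(X,\varphi)$ is the colimit of $\eta\varphi$ in $\Fam_{n+1}(C)$, and hence in $D$. So $G$ is $\cK$-dense. By Proposition~\ref{prop:completion}, it exhibits $D$ as $L(F_{n-1})_*(\tau_nC)=F_n(\tau_nC)$.
\end{proof}

\begin{cor}\label{cor:monoidal}
There is an equivalence $U_nF_n\simeq\Fam_n$ of lax symmetric monoidal endofunctors of $\Cat_n$, under which the unit of $F_n\dashv U_n$ is $\eta$. For every correspondence $s$ between $(\infty,n)$-categories, $\Fam_n(s)$ lifts to a morphism of $\Cat_n^\oplus$.
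\end{cor}

\begin{proof}
The functor $H=c_n\Fam_{n+1}\colon\Cat_n\to\Cat_n^\oplus$ is lax symmetric monoidal by Proposition~\ref{prop:famlinear}, and $U_nH\simeq\Fam_n$. The monoidal transformation $\eta$ is adjoint to a monoidal transformation $F_n\to H$, which is an equivalence by Theorem~\ref{thm:main}. The lift of $\Fam_n(s)$ is $c_n\Fam_{n+1}(s)$.
\end{proof}

In particular, the $(\infty,n)$-category $\Fam_n(*)$ of iterated spans in $\cK$ is the unit of $\Cat_n^\oplus$.

\subsection{Infinite dimension}\label{sec:omega}

For an $(\infty,\infty)$-category $C$, Proposition~\ref{prop:adjoint} defines an $(\infty,\infty)$-category $\Fam_\infty(C)$ with cores $\Fam_n(\tau_nC)$. We call an $(\infty,\infty)$-category \emph{fully $\cK$-cocomplete}, and a functor between two such \emph{$\cK$-linear}, if the same holds after applying $\tau_n$ for every $n\ge1$.

\begin{thm}\label{thm:omega}
Let $C$ be an $(\infty,\infty)$-category. Then $\Fam_\infty(C)$ is fully $\cK$-cocomplete. For every fully $\cK$-cocomplete $D$, restriction along $\eta$ is an equivalence from the space of $\cK$-linear functors $\Fam_\infty(C)\to D$ to the space of all functors $C\to D$.
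\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{prop:famlinear}. Put $A=\Fam_\infty(C)$, and consider the spaces
\begin{align*}
M_n&=\Map_{\Cat_n^{\cK}}(\tau_nA,\tau_nD),\qquad N_n=\Map_{\Cat_n}(\tau_nC,\tau_nD),\\
Q_n&=\Map_{\Cat_n^\oplus}(c_n\tau_{n+1}A,\,c_n\tau_{n+1}D).
\end{align*}
We must show that $\lim M_n\to\lim N_n$ is an equivalence. The composite $u_nc_n$ lifts $\tau_n$, and $\Cat_n^{\cK}$ is a subcategory of $\Cat_n$. So the transition map $M_{n+1}\to M_n$ factors as $M_{n+1}\to Q_n\to M_n$, and $\lim M_n\simeq\lim Q_n$. Each composite $Q_n\to M_n\to N_n$ is an equivalence by Theorem~\ref{thm:main}.
\end{proof}

\section{Path integrals}

We construct path integrals in Section~\ref{sec:existence}, and prove the converse part of Theorem~\ref{A} in Section~\ref{sec:converse}. Section~\ref{sec:gauging} contains the application to field theories.

\subsection{Existence}\label{sec:existence}

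From now on we omit the functors $U_n$ from the notation.

\begin{thm}\label{thm:sum}
Let $D$ be a $\cK$-semiadditive $(\infty,n)$-category. There is a contractible space of morphisms $\Sum\colon\Fam_n(D)\to D$ in $\Cat_n^\oplus$ extending the identity of $D$. This functor has the following properties.
\begin{rome}
\item It is a path integral.
\item It sends $(X,\varphi)$ to $\int_X\varphi$ if $n=0$, and to $\colim_X\varphi\simeq\lim_X\varphi$ if $n\ge1$.
\item On the hom from $\eta x$ to $\eta y$ it is the functor $\Sum$ of $D(x,y)$.
\item If $D$ is a commutative algebra in $\Cat_n^\oplus$, then it is symmetric monoidal.
\end{rome}
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{thm:main}, and $\Sum$ is the counit of $F_n\dashv U_n$. By Corollary~\ref{cor:monoidal}, the functors $\Sum\circ\Fam_n(\Sum)$ and $\Sum\circ\mu$ are morphisms in $\Cat_n^\oplus$ out of the free object on $\Fam_n(D)$. Both restrict to $\Sum$ along $\eta$, which proves (i).

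For $n\ge1$, the functor $\Sum$ preserves the total cocone and the total cone by Proposition~\ref{prop:absolute}(ii). For $n=0$ it preserves integrals, and $(X,\varphi)=\int_X\eta\varphi$. This proves (ii).

The hom in (iii) is free on $D(x,y)$, and the action of $\Sum$ on it is a morphism of $\Cat_{n-1}^\oplus$ extending the identity. Finally, the counit of a symmetric monoidal adjunction is a morphism of commutative algebras, so (iv) follows from Corollary~\ref{cor:monoidal}.
\end{proof}

For $\cK=\cK_m$, Propositions~\ref{prop:property} and~\ref{prop:mfinite} turn the hypotheses of this theorem into those of Theorem~\ref{A}.

\begin{rmk}
Let $X\leftarrow Z\to Y$ be a $1$-morphism $(X,\varphi)\to(Y,\psi)$ with labels $\alpha_z$. Its image under $\Sum$ lies in $D(\colim\varphi,\lim\psi)\simeq\lim_{x,y}D(\varphi x,\psi y)$, so it is a matrix. Composing the span with the legs at $x$ and $y$ of the total cocone and cone cuts out the fiber $Z_{x,y}$. By (iii), the entry at $(x,y)$ is therefore $\Sum(Z_{x,y},\alpha)$, computed in $D(\varphi x,\psi y)$. This is the sum over fields with prescribed boundary values that is envisaged in \cite{FHLT}.
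\end{rmk}

\begin{rmk}
If $D$ is a fully $\cK$-cocomplete $(\infty,n+1)$-category, then the theorem applies to $c_nD$, whatever $\cK$ is. So below the top dimension, a path integral needs neither finiteness nor norm maps. The existence of colimits is enough.
\end{rmk}

\subsection{Necessity}\label{sec:converse}

We now show that a path integral forces the colimits to exist. We write $T$ for $\Fam_n$, in whichever dimension is relevant.

\begin{lemma}\label{lem:section}
Let $a\colon A\to C$ and $g\colon C\to D$ be functors between fully $\cK$-cocomplete $(\infty,n)$-categories. If $a$ and $ga$ are $\cK$-linear and $a$ has a section $s$, then $g$ is $\cK$-linear.
\end{lemma}

\begin{proof}
For $n=1$, the colimit cocone of $\varphi\colon X\to C$ is the image under $a$ of that of $s\varphi$, so $g$ preserves it. For $n\ge2$, apply the induction hypothesis to $A(sx,sy)\to C(x,y)\to D(gx,gy)$.
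\end{proof}

\begin{lemma}\label{lem:sumiscolim}
Let $n\ge1$, and let $a\colon TC\to C$ be a path integral. Then $C$ has $\cK$-colimits and $\cK$-limits, and $a$ preserves them.
\end{lemma}

\begin{proof}
Let $\lambda\colon\psi\Rightarrow P$ be the colimit cocone of a diagram $\psi\colon X\to TC$ with $X\in\cK$. The cocone $\eta(a\lambda)$ induces a morphism $\theta_\lambda\colon(X,a\psi)\to\eta(aP)$ in $TC$. We claim that $a(\theta_\lambda)$ is an equivalence. Indeed, $\theta_\lambda\simeq T(a)(\theta)$, where $\theta\colon(X,\psi)\to\eta P$ is the morphism of $TTC$ induced by $\eta\lambda$. Since $\mu$ preserves $\cK$-colimits and $\mu\eta\simeq\id$, the morphism $\mu(\theta)$ is an equivalence. The claim now follows from $a\circ T(a)\simeq a\circ\mu$.

Given $\varphi\colon X\to C$, take $\psi=\eta\varphi$ and $P=(X,\varphi)$, and put $c=aP$. Consider the transformations of functors of $d\in C$
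\[ C(c,d)\xrightarrow{\ \rho\ }\lim\nolimits_xC(\varphi x,d)\xrightarrow{\ \sigma\ }C(c,d). \]
Here $\rho$ is composition with $a\lambda$. The map $\sigma$ applies $\eta$, uses the equivalence $\lim_xTC(\eta\varphi x,\eta d)\simeq TC(P,\eta d)$, and then applies $a$. We have $\rho\sigma\simeq\id$, because $a$ is a functor with $a\eta\simeq\id$. By the enriched Yoneda lemma, $\sigma\rho$ is composition with $\sigma\rho(\id_c)\simeq a(\theta_\lambda)$, which is an equivalence. So $\rho$ is an equivalence, and $c$ is the colimit of $\varphi$.

For general $\psi$, the morphism $a(\theta_\lambda)$ is now the comparison map $\colim a\psi\to aP$. Hence $a$ preserves $\cK$-colimits. The argument for limits is dual.
\end{proof}

\begin{thm}\label{thm:converse}
Let $n\ge1$, and let $a\colon\Fam_n(C)\to C$ be a path integral. Then $C$ is fully $\cK$-cocomplete and $a$ is $\cK$-linear. If $\cK=\cK_m$, then $C$ is $m$-semiadditive and $a$ is equivalent to the functor $\Sum$ of Theorem~\ref{thm:sum}.
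\end{thm}

\begin{proof}
We prove the first assertion by induction. The case $n=1$ is Lemma~\ref{lem:sumiscolim}.

Let $n\ge2$. For $x,y\in C$, the functor $a$ induces $a_{x,y}\colon T(C(x,y))\to C(x,y)$ with $a_{x,y}\eta\simeq\id$. By Proposition~\ref{prop:homs}, the equivalence $a\circ T(a)\simeq a\circ\mu$ gives
\[ a_{x,y}\circ T(a_{x,y})\simeq w\circ a_{x,y}\circ\mu, \]
where $w$ is the self-equivalence of $C(x,y)$ that arises from its components at $\eta\eta x$ and $\eta\eta y$. Restricting along $\eta\eta$ shows that $w\simeq\id$. So $a_{x,y}$ is a path integral. By induction, $C(x,y)$ is fully $\cK$-cocomplete and $a_{x,y}$ is $\cK$-linear.

For $f\colon y\to z$, the functor $f_*\circ a_{x,y}\simeq a_{x,z}\circ(\eta f)_*$ is $\cK$-linear. Hence so is $f_*$, by Lemma~\ref{lem:section}, and the same holds for precomposition. With Lemma~\ref{lem:sumiscolim}, this shows that $C$ is fully $\cK$-cocomplete.

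The functor $a$ preserves the colimit $(X,\varphi)$ and the limit $(Y,\psi)$. Its action on the hom between these objects is therefore the limit over $X\times Y$ of the functors $a_{\varphi x,\psi y}$. This limit is $\cK$-linear, because the inclusion $\Cat_{n-1}^{\cK}\to\Cat_{n-1}$ preserves limits. So $a$ is $\cK$-linear.

Now let $\cK=\cK_m$. Every $(\infty,1)$-category $\cA$ obtained from $C$ by taking homs $n-1$ times inherits a path integral $b\colon\Fam_1(\cA)\to\cA$. Its source is $m$-semiadditive, by Theorem~\ref{thm:main} and Proposition~\ref{prop:mfinite}. Suppose that $\cA$ is $(k-1)$-semiadditive for some $-1\le k\le m$, a condition that is vacuous for $k=-1$. Since $b$ preserves $\cK$-limits and $\cK$-colimits, it carries norm maps over $k$-finite spaces to norm maps \cite[\S3.2]{CSY}. Every diagram in $\cA$ lifts along $b$, so these norm maps are equivalences in $\cA$. By induction on $k$, $\cA$ is $m$-semiadditive, and hence so is $C$.

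By Proposition~\ref{prop:mfinite}, $a$ is then a morphism of $\Cat_n^\oplus$ extending the identity. So it is equivalent to $\Sum$.
\end{proof}

\subsection{Gauging}\label{sec:gauging}

Let $D\in\Cat_n^\oplus$, let $p\colon E\to B$ be a cover of $n$-fold Segal spaces, and let $Z\colon E\to D$ be a functor. The correspondence $(p,Z)$ is classified by a functor $B\to\Fam_n(D)$, and we define
\[ \textstyle\int_pZ\colon B\longrightarrow\Fam_n(D)\xrightarrow{\ \Sum\ }D. \]
This construction commutes with pullback in $B$. Correspondences compose in the Kleisli category of $\Fam_n$, so Theorem~\ref{thm:sum}(i) gives $\int_q\int_pZ\simeq\int_{qp}Z$ for a further cover $q\colon B\to B'$.

We call a symmetric monoidal cover $p$ \emph{multiplicative} if the unit and the tensor product induce equivalences $*\simeq E\times_B*$ and $E\times E\simeq E\times_B(B\times B)$. We write $\Omega^k$ for $k$-fold endomorphisms of the unit.

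\begin{cor}\label{cor:gauging}
Let $D$ be a commutative algebra in $\Cat_n^\oplus$, let $p\colon E\to B$ be a multiplicative cover, and let $Z\colon E\to D$ be symmetric monoidal. Then $\int_pZ$ is symmetric monoidal. Its value on an object $b\in\Omega^kB$ with fiber $E_b$ is $\colim_{E_b}Z$, formed in $\Omega^kD$, if $k<n$. For $k=n$ it is $\int_{E_b}Z$.
\end{cor}

\begin{proof}
Let $\mathrm{Cov}$ be the $\infty$-category of covers in $\Seg_n$ and cartesian squares, with the product as tensor product. A multiplicative cover is a commutative algebra in $\mathrm{Cov}$. Consider the evaluation $\mathrm{Cov}\times[1]\to\Seg_n$, and regard the morphisms of $\mathrm{Cov}$ as forward and those of $[1]$ as backward. The span construction is functorial and preserves products \cite{HHLNspans}. So it turns this evaluation into a symmetric monoidal functor $\mathrm{Cov}\to\Fun([1]^{\op},\Corr_n)$, sending $p$ to $B\leftarrow E\to E$.

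Hence $(p,Z)$ is a morphism of commutative algebras in $\Corr_n$, and its adjunct $B\to\Fam_n(D)$ is symmetric monoidal. The claims follow from Theorem~\ref{thm:sum}(ii)--(iv).
\end{proof}

\begin{ex}
Let $\cK=\cK_m$, and let $X$ be an $m$-finite space. Let $\Bord_n$ be the symmetric monoidal $n$-fold Segal space of oriented bordisms, and $\Bord_n(X)$ that of oriented bordisms with a map to $X$, both taken before completion \cite{LurieTFT,CS}. The forgetful functor $p$ has fiber $\Map(M,X)$ over a bordism $M$. This space is $m$-finite, because $M$ has the homotopy type of a finite complex.

Active morphisms only forget or repeat cuts, and so leave this fiber unchanged. Moreover, $\Map(-,X)$ takes gluings to pullbacks and disjoint unions to products. So $p$ is a multiplicative cover. By Corollary~\ref{cor:gauging}, every fully extended theory $Z\colon\Bord_n(X)\to D$ has a gauged theory $\int_pZ\colon\Bord_n\to D$.
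\end{ex}

\begin{ex}
We continue the previous example with a specific target. A commutative algebra $R$ in $\Cat_k^\oplus$ defines a one-object symmetric monoidal category $BR$ enriched in $\Cat_k^\oplus$ \cite[\S6.3]{GH}. By Proposition~\ref{prop:completion}, $L(BR)$ is a commutative algebra in $\Cat_{k+1}^\oplus$ with $\Omega L(BR)\simeq R$. The category $\Vect$ of finite-dimensional complex vector spaces is $m$-semiadditive. Starting from it, we obtain a commutative algebra $D$ in $\Cat_n^\oplus$ with $\Omega^{n-1}D\simeq\Vect$.

A class $\alpha\in H^n(X;\bC^\times)$ defines an invertible theory $Z_\alpha\colon\Bord_n(X)\to B^n\bC^\times\to D$; see \cite{SP}. The gauged theory $\int_pZ_\alpha$ is a fully extended theory on $\Bord_n$. Integration in $\bC$ weights each component by its homotopy cardinality \cite[\S2.2]{CSYheight}. So its value on a closed oriented $n$-manifold $M$ is
\[ \sum_{[f]\in\pi_0\Map(M,X)}\langle f^*\alpha,[M]\rangle\prod_{i\ge1}\bigl|\pi_i(\Map(M,X),f)\bigr|^{(-1)^i}. \]
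For $X=BG$ with $G$ a finite group, this is the partition function of Dijkgraaf and Witten \cite{DW}.
\end{ex}

\end{document}
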